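\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{\textbf{The Limits of Price Dispersion and Redistribution in Segmented Markets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize all distributions of transaction prices that can arise when a monopoly market is segmented, and the consumer surplus compatible with each. The surplus triangle of Bergemann, Brooks and Morris is a projection of this set. For every attainable price distribution we construct, in closed form, a most progressive segmentation. When all buyers are served, it is the best way to assign these prices for every redistributive objective at once. Finally, we give a necessary and sufficient condition on the objective for redistribution never to require extra profit for the monopolist. It holds whenever Pareto weights differ by a factor of at most two, and for weights $\theta^{-\gamma}$ exactly when $\gamma\le\gamma^\star\approx0.752$.
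\end{abstract}

\section{Introduction}

A seller who holds data on her customers can quote each of them a different price. Regulators then see a distribution of prices, and they want to know who pays which. Theory has mostly answered a coarser question. Bergemann, Brooks and Morris (2015; henceforth BBM) show that, as the segmentation of a monopoly market varies, profit and total consumer surplus sweep out a triangle. The triangle records neither the prices charged nor their incidence.

Augias, Ghersengorin and Barreto (2024; henceforth AGB) take up incidence. With finitely many types, they consider a designer who values a discount more when it goes to a buyer with a lower willingness to pay. They identify the possible optima by a pattern of binding incentive constraints. They also show that the optimum may leave the seller a \emph{rent} above her uniform-pricing profit, and they propose to implement it by regulating the distribution of prices.

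Three questions remain. Which price distributions can be reached at all? Given the prices, who should pay them? And when does redistribution require a rent? AGB's answer to the last concerns ``strongly redistributive'' objectives. That class contains no concave transformation of surplus, and it excludes any given continuous, positive Pareto weights once the grid of types is fine enough. This paper answers the three questions, for discrete and continuous markets alike.

Our main result, Theorem~\ref{thm:prices}, characterizes the attainable prices. Let $\mu$ be the distribution of values, and let $\pi$ record the mass of sales made at each price. Some segmentation generates $\pi$ if and only if $\pi$ raises at least the uniform-pricing profit and
\[
\int_{[s,t)}\Bigl(1-\frac pt\Bigr)\,d\pi(p)\le\mu([s,t))\qquad\text{for all }s<t .
\]
No regularity is needed, and buyers may be excluded. The theorem also gives sharp bounds on who is excluded, and hence the exact range of consumer surplus for each $\pi$.

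Theorem~\ref{thm:sorting} settles incidence. Among the segmentations generating $\pi$, one is more positively assortative than all others, and we give its formula. The redistributive problem thus reduces to a concave program in the price distribution alone. It also follows that optimal pricing is progressive in a distributional sense: wherever a poverty line is drawn, buyers below it pay stochastically lower prices than buyers above it.

Theorem~\ref{thm:rents} determines exactly which objectives ever call for a rent. One explicit family of inequalities, indexed by triples of types, is necessary and sufficient for redistribution to be compatible with maximal consumer surplus in every market. So BBM's conclusion that the best segmentation for consumers holds the seller to her uniform profit survives substantial inequality aversion. It survives a two-to-one ratio of Pareto weights, but in general no larger ratio, and it does not survive weights $1/\theta$. Proposition~\ref{prop:closed} then solves a class of continuous markets in closed form, including linear demand.

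\paragraph{Related Literature.}
Three papers study prices or actions rather than surplus. Munagala, Shen and Xu (2024) find the surplus pairs attainable in finite markets when prices must lie in an interval. They do not characterize price distributions. Thereze and Vaidya (2026) ask when observed prices and quantities are consistent with \emph{some} aggregate demand passing through an observed uniform-pricing outcome, and they bound the change in consumer surplus. We hold demand fixed, as BBM do, so its whole shape restricts prices. Doval, Eilat, Liu and Zhou (2024) characterize by support functions the action distributions that information can induce in a general decision problem. Their closed forms cover at most three states or particular utility classes. They observe all actions, whereas we observe only accepted prices.

On the normative side, Doval and Smolin (2024) describe attainable welfare profiles through weighted persuasion problems. Banerjee, Munagala, Shen and Wang (2024) approximate all symmetric concave objectives with one segmentation, and show that exact simultaneous optimality is impossible. Theorem~\ref{thm:sorting} obtains exact simultaneous optimality, for AGB's objectives, once prices are fixed. A factor of two in welfare weights also separates regimes in Dworczak, Kominers and Akbarpour (2021), where the instrument is rationing.

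Our inequalities are Hall's (1935) condition for a matching with interval constraints (Glover, 1967). The separate treatment of served and excluded buyers is in the spirit of Mendelsohn and Dulmage (1958). The sorting construction adapts the shadow measures of Beiglb\"ock and Juillet (2016) and Nutz and Wang (2022) to caps on survival functions. Yang and Zentefis (2024) study sets of distributions with such bounds. The step from concordance to supermodular objectives goes back to Tchen (1980), and the equal-revenue markets are BBM's.

\section{Model}

\paragraph{Primitives.}
A seller (she) with zero cost faces a unit mass of buyers with unit demand. A buyer of type $\theta$ purchases at price $p$ if $\theta\ge p$. A \emph{market} is a distribution $\mu$ of types on $(0,\infty)$ with finite mean. For a finite measure $\nu$ on $(0,\infty)$, write $|\nu|$ for its mass and $\bar\nu(q)=\nu([q,\infty))$. The revenue curve is $R(q)=q\bar\mu(q)$, and the uniform-pricing profit is $R^\star=\max_qR(q)$.

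\paragraph{Market segmentation.}
As usual, we label each segment by its price. Let $\sigma$ be a joint distribution of $(\theta,p)$ on $(0,\infty)^2$ with type marginal $\mu$. Write $\sigma=\tau+\eta$, where $\tau$ is its restriction to $\{\theta\ge p\}$ and $\eta$ its restriction to $\{\theta<p\}$. The \emph{price distribution} $\pi$ is the price marginal of $\tau$. Its mass is total output, and profit is $\Pi_\pi=\int p\,d\pi$. The \emph{excluded buyers} $\ell$ are the type marginal of $\eta$. We call $\sigma$ a \emph{segmentation} if the seller has no profitable deviation:
\begin{equation}\label{Ob}
q\,\sigma([q,\infty)\times B)\le\int_Bp\,d\pi\qquad\text{for all }q>0\text{ and Borel }B.\tag{Ob}
\end{equation}
Splitting $B$ into its parts in $(0,q]$ and $(q,\infty)$ shows that \eqref{Ob} is equivalent to the pair
\begin{align}
\tau([q,\infty)\times B)&\le\int_B\min\{1,p/q\}\,d\pi,\label{Up}\tag{Ob$^+$}\\
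\eta([q,\infty)\times B)&\le\int_B(p/q-1)^+\,d\pi.\label{Down}\tag{Ob$^-$}
\end{align}
The first deters price increases and the second deters price cuts.

A segmentation is \emph{efficient} if $|\pi|=1$. Its \emph{rent} is $\Pi_\pi-R^\star$, which is nonnegative by \eqref{Ob}. BBM show that the segmentations maximizing consumer surplus are the efficient, rent-free ones.

\paragraph{Redistributive welfare functions.}
Whenever a welfare function is involved, types lie in a compact set $\Theta\subset[0,\infty)$, which may be finite. Prices of sales then lie in $\Theta$ too, because Theorem~\ref{thm:prices} forces them into the support of $\mu$. Let $\Omega=\{(\theta,p)\in\Theta^2:\theta\ge p\}$. Following AGB, a function $w\colon\Omega\to\mathbb R_+$ is \emph{redistributive}, written $w\in\mathcal R$, if it is continuous, nonincreasing in $p$, and supermodular:
\begin{equation}\label{R}
w(\theta,p)-w(\theta,p')\ge w(\theta',p)-w(\theta',p')\qquad\text{for }\theta'>\theta\ge p'>p.\tag{R}
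\end{equation}
Excluded buyers contribute zero. The leading examples are $\lambda(\theta)(\theta-p)$, with nonincreasing Pareto weights $\lambda$, and $u(\theta-p)$, with $u$ increasing and concave.

\paragraph{Segmentation design.}
Moving each excluded buyer to a segment priced at his own type preserves obedience and does not lower welfare (AGB, Lemma 1). The designer therefore solves
\begin{equation}\label{D}
\max\Bigl\{\int w\,d\sigma:\ \sigma\text{ is an efficient segmentation of }\mu\Bigr\}.\tag{D}
\end{equation}
We call the solutions \emph{optimal}. They exist by Lemma~\ref{lem:compact} in Appendix~\ref{app:rents}.

\section{An Illustrative Example}\label{sec:example}

Let $\mu$ be uniform on $[0,1]$, so that $R^\star=1/4$. Can a segmentation lead to $0.3$ sales at price $1/4$ and $0.4$ sales at price $1/2$? Enough buyers are willing to pay these prices, and profit would exceed $R^\star$. Yet the answer is no. If a mass $m$ buys at $p$, at most $mp/t$ of them can have values of $t$ or more. So $m(1-p/t)\le t-p$ for all $t>p$, which forces $m\le p$. Theorem~\ref{thm:prices} says that counts of this kind, together with the profit bound, are the only obstacles. For instance, $0.25$ sales at $1/4$ and $0.4$ sales at $1/2$ pass all of them.

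Now let everyone be served, at prices uniform on $[0,1/2]$. Profit is $R^\star$, so consumer surplus is maximal. The \emph{equal-revenue distribution on $[p,b]$} has survival function $p/q$ on that interval and zero above it. BBM's greedy procedure assigns to price $p$ the equal-revenue distribution on $[p,b]$ with $b\ge1/2$ and $b(1-b)=p^2$. The richest buyers then pay almost nothing. Taking $b=p+1/2$ instead also exhausts the market, with the same prices, and the richest buyers now pay about $1/2$. Theorem~\ref{thm:sorting} shows that every redistributive designer prefers this second assignment to any other with these prices.

Should the designer change the prices, and concede a rent in order to help the poor further? Theorem~\ref{thm:rents} says that he need not concede one if $\lambda(0)\le2\lambda(1)$. If $\lambda$ is also smooth and concave, Proposition~\ref{prop:closed} shows that the segments $[p,p+1/2]$ solve \eqref{D}.

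\section{Prices, Incidence and Rents}

\subsection{Characterization of Attainable Prices}

For a finite measure $\pi$ on $(0,\infty)$ with $\Pi_\pi<\infty$, and for $0<s\le t<\infty$, define
\[
N_\pi(s,t)=\int_{[s,t)}\Bigl(1-\frac pt\Bigr)d\pi,\quad
C_\pi(t)=\int\min\Bigl\{1,\frac pt\Bigr\}d\pi,\quad
E_\pi(t)=\int\Bigl(\frac pt-1\Bigr)^+d\pi .
\]
Note that $C_\pi(t)+E_\pi(t)=\Pi_\pi/t$. Let $K(s,t)=\mu([s,t))-N_\pi(s,t)$, and set
\[
L^-(q)=\sup_{t\ge q}\bigl\{\bar\mu(t)-C_\pi(t)\bigr\},\qquad
L^+(q)=\inf_{0<s\le q\le t}\bigl\{K(s,t)+E_\pi(t)\bigr\}.
\]

\begin{theorem}[Attainable prices]\label{thm:prices}
Fix a market $\mu$.
\begin{enumerate}
\item[(i)] The measure $\pi$ is the price distribution of some segmentation if and only if
\begin{align}
\Pi_\pi&\ge R^\star,\label{P}\tag{P}\\
N_\pi(s,t)&\le\mu([s,t))\qquad\text{for all }0<s<t.\label{I}\tag{I}
\end{align}
\item[(ii)] In every segmentation with price distribution $\pi$, the excluded buyers satisfy $L^-\le\bar\ell\le L^+$. Each bound is attained, at all $q$ simultaneously, by some such segmentation. The attainable levels of consumer surplus are exactly the interval
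\[
\Bigl[\ \int\theta\,d\mu-\Pi_\pi-\int_0^\infty L^+(q)\,dq,\ \ \int\theta\,d\mu-\Pi_\pi-\int_0^\infty L^-(q)\,dq\ \Bigr].
\]
\end{enumerate}
\end{theorem}

\subsubsection{Intuitive Explanation of Theorem~\ref{thm:prices}}

Attach to each sale at price $p$ the random interval $[p,p/X]$, with $X$ uniform on $(0,1)$. Condition \eqref{Up} says that the buyer's value can be placed in this interval. So buyers must be matched to intervals. The intervals contained in $[s,t)$ have mass $N_\pi(s,t)$, and \eqref{I} asks for enough buyers to fill them.

The buyers who are not served must be hidden in segments without provoking a price cut. There is room for a mass $E_\pi(q)$ of them with values of $q$ or more. One might expect filling and hiding to interact in a complicated way. The theorem shows that they interact only through total profit: if we serve the highest values that we can, \eqref{P} guarantees room for the rest.

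\subsubsection{Proof of Theorem~\ref{thm:prices}}

We use three lemmas, proved in Appendix~\ref{app:lemmas}.

\begin{lemma}[Sorting]\label{lem:sort}
Let $\nu$ be a finite measure with $N_\pi(s,t)\le\nu([s,t))$ for all $s<t$. There is a measure $\tau$ on $\{\theta\ge p\}$, with price marginal $\pi$ and type marginal at most $\nu$, that satisfies \eqref{Up} and, for all $q>0$ and $z\ge0$,
\begin{equation}\label{eq:formula}
\tau([q,\infty)\times(z,\infty))=\inf_{t\ge q}\Bigl\{\nu([q,t))+\int_{(z,\infty)}\min\{1,p/t\}\,d\pi\Bigr\}.
\end{equation}
\end{lemma}

\begin{lemma}[Hiding]\label{lem:hide}
If $\pi\neq0$ and $\ell$ is a finite measure with $\bar\ell\le E_\pi$, there is a measure $\eta$ on $\{\theta<p\}$ with type marginal $\ell$ that satisfies \eqref{Down}.
\end{lemma}

\begin{lemma}[Maximal exclusion]\label{lem:excl}
Under \eqref{P} and \eqref{I}, $L^+=\bar\ell$ for a measure $\ell\le\mu$ such that $|\ell|=1-|\pi|$, $\bar\ell\le E_\pi$, and $\ell([s,t))\le K(s,t)$ for all $s<t$.
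\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:prices}]
\emph{Necessity and bounds.} Take a segmentation and let $\nu=\mu-\ell$ be the served buyers. Condition \eqref{Ob} with $B=(0,\infty)$ gives \eqref{P}. By \eqref{Up},
\[
\nu([s,t))\ge\tau([s,t)\times[s,t))=\pi([s,t))-\tau([t,\infty)\times[s,t))\ge N_\pi(s,t).
\]
This gives \eqref{I} and $\ell([s,t))\le K(s,t)$. Also $\bar\nu\le C_\pi$ by \eqref{Up}, and $\bar\ell\le E_\pi$ by \eqref{Down}. Hence, for $s\le q\le t$,
\[
\bar\mu(t)-C_\pi(t)\le\bar\ell(t)\le\bar\ell(q)\le\ell([s,t))+\bar\ell(t)\le K(s,t)+E_\pi(t).
\]
So $L^-\le\bar\ell\le L^+$.

\emph{Sufficiency and the lower bound.} Assume \eqref{P} and \eqref{I}, and apply Lemma~\ref{lem:sort} with $\nu=\mu$. By \eqref{eq:formula} with $z=0$, the buyers not used by $\tau$ have survival function $L^-$. By \eqref{P}, $\bar\mu(t)\le\Pi_\pi/t$, so
\[
L^-(q)\le\sup_{t\ge q}\{\Pi_\pi/t-C_\pi(t)\}=\sup_{t\ge q}E_\pi(t)=E_\pi(q).
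\]
Lemma~\ref{lem:hide} supplies $\eta$, and $\tau+\eta$ is a segmentation with price distribution $\pi$. We denote it by $\sigma^\pi$.

\emph{The upper bound.} Take $\ell$ from Lemma~\ref{lem:excl} and apply Lemma~\ref{lem:sort} with $\nu=\mu-\ell$. Since $|\nu|=|\pi|$, the type marginal of $\tau$ equals $\nu$. Lemma~\ref{lem:hide} again completes $\tau$ to a segmentation, this time with $\bar\ell=L^+$.

Finally, consumer surplus equals $\int\theta\,d\mu-\Pi_\pi-\int_0^\infty\bar\ell(q)\,dq$. Mixing the two segmentations fills the interval.
\end{proof}

\subsection{Progressive Pricing}

The segmentation $\sigma^\pi$ just constructed is the most progressive one with its prices.

\begin{theorem}[Most progressive segmentation]\label{thm:sorting}
Let $\pi$ satisfy \eqref{P} and \eqref{I}.
\begin{enumerate}
\item[(i)] In every segmentation with price distribution $\pi$, the mass of buyers who have a value of at least $q$ and purchase at a price above $z$ is at most
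\[
U_\pi(q,z)=\inf_{t\ge q}\Bigl\{\mu([q,t))+\int_{(z,\infty)}\min\{1,p/t\}\,d\pi\Bigr\}.
\]
The segmentation $\sigma^\pi$ attains this bound for all $(q,z)$ simultaneously.
\item[(ii)] If $|\pi|=1$, then $\sigma^\pi$ maximizes $\int w\,d\sigma$ among segmentations with price distribution $\pi$, for every $w\in\mathcal R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $t\ge q$, at most $\mu([q,t))$ of these buyers have values below $t$, and \eqref{Up} bounds the mass of the others. Attainment is \eqref{eq:formula}.

(ii) Let $\sigma$ have price distribution $\pi$, and suppose first that $\Theta=\{\theta_1<\dots<\theta_k\}$. For $\theta>\theta_i$, put $d_i(\theta)=w(\theta,\theta_i)-w(\theta,\theta_{i+1})$. This is nonincreasing in $\theta$ by \eqref{R}. Telescoping gives
\[
\int w\,d\sigma=\int w(\theta,\theta_1)\,d\mu-\sum_{i<k}\int_{\{p>\theta_i\}}d_i(\theta)\,d\sigma .
\]
The buyers who pay more than $\theta_i$ have the same mass under $\sigma$ and $\sigma^\pi$. By (i), their values are stochastically higher under $\sigma^\pi$. So $\sigma^\pi$ makes each term of the sum smaller.

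For general $\Theta$, round both coordinates by the same nondecreasing map onto a finite subset of $\Theta$. This preserves the support in $\Omega$, the equality of marginals, and the ranking of upper orthants, which are all that the argument uses. Let the mesh vanish and use the uniform continuity of $w$.
\end{proof}

\begin{corollary}\label{cor:reduce}
Problem \eqref{D} reduces to maximizing the concave function $V(\pi)=\int w\,d\sigma^\pi$ over probability measures $\pi$ satisfying \eqref{I}. For each such $\pi$,
\begin{equation}\label{eq:pqd}
\sigma^\pi(\theta\ge q,\ p>z)\ \ge\ \bar\mu(q)\,\pi((z,\infty))\qquad\text{for all }q,z .
\end{equation}
\end{corollary}

\begin{proof}
If $|\pi|=1$, letting $s\downarrow0$ in \eqref{I} gives $\bar\mu\le C_\pi$, which implies \eqref{P}. The reduction then follows from Theorems~\ref{thm:prices} and~\ref{thm:sorting}. So does concavity, because a mixture of segmentations generates the mixture of their price distributions. Since $\min\{1,p/t\}$ is nondecreasing in $p$,
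\[
\int_{(z,\infty)}\min\{1,p/t\}\,d\pi\ge\pi((z,\infty))\,C_\pi(t)\ge\pi((z,\infty))\,\bar\mu(t).
\]
Substituting in $U_\pi$ gives \eqref{eq:pqd}.
\end{proof}

Inequality \eqref{eq:pqd} says that buyers above any poverty line $q$ pay stochastically higher prices than those below it. The objective is explicit too. For continuously differentiable Pareto weights on $\Theta=[0,\bar\theta]$, Fubini's theorem gives
\[
V(\pi)=\int\theta\lambda(\theta)\,d\mu-\lambda(0)\,\Pi_\pi+\int_0^{\bar\theta}\!\!\int_0^{\bar\theta}|\lambda'(q)|\,U_\pi(q,z)\,dq\,dz .
\]
The designer trades the cost of profit against the value of shifting payments to high types.

\subsection{Redistributive Rents}

When is it worth raising profit above $R^\star$? For $t\in\Theta$ with $t>0$, let $e_t$ be the law of $\max(\Theta\cap[t,t/X])$, with $X$ uniform on $(0,1)$. Thus $\bar e_t(q)=t/q$ for all $q\ge t$ in $\Theta$. This is the richest population that can be served at price $t$. Consider the following condition: for all $0<p<b<t$ in $\Theta$,
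\begin{equation}\label{NR}
w(b,p)-w(b,b)\le\int[w(\theta,p)-w(\theta,t)]\,de_t(\theta)+\frac b{t-b}\int[w(\theta,b)-w(\theta,t)]\,de_t(\theta).\tag{NR}
\end{equation}

The condition describes one exchange. Take a unit of type-$b$ buyers who pay $p$, and give their places to rich buyers who were paying $t$. The displaced buyers now pay $b$, and the left side is their loss. The first term on the right is the gain of their replacements. The displaced buyers also form a new segment, which can carry a further mass $b/(t-b)$ of rich buyers at price $b$. That is the second term. No other exchange needs to be checked.

\begin{theorem}[Rents]\label{thm:rents}
Fix $\Theta$ and $w\in\mathcal R$.
\begin{enumerate}
\item[(i)] If \eqref{NR} holds, every market on $\Theta$ has an optimal segmentation that is rent-free, and hence maximizes consumer surplus.
\item[(ii)] If \eqref{NR} fails, there is a market $\mu$ on $\Theta$ in which every optimal segmentation has a positive rent. The same is true of $(1-\varepsilon)\mu+\varepsilon\mu'$, for any market $\mu'$ on $\Theta$ and all small $\varepsilon$.
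\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:rents}. In an efficient, rent-free segmentation, a uniform monopoly price is optimal in every segment, so no buyer pays more than that price. Under \eqref{NR}, optimal redistribution therefore makes no one worse off than uniform pricing.

For Pareto weights, write $\Lambda(t)=\int\lambda\,de_t$. Then \eqref{NR} becomes
\begin{equation}\label{eq:NRw}
(b-p)\,\lambda(b)\le(t+b-p)\,\Lambda(t)\qquad\text{for all }0<p<b<t\text{ in }\Theta .
\end{equation}
For $\Theta=\{1,2,3\}$ this reads $\lambda(2)\le4\lambda(3)$, the threshold in AGB's example.

\begin{corollary}[Two sharp thresholds]\label{cor:thresholds}
\leavevmode
\begin{enumerate}
\item[(i)] If $\max\lambda\le2\min\lambda$, every market has a rent-free optimal segmentation. If the inequality is strict, all optimal segmentations are rent-free. The constant $2$ cannot be increased.
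\item[(ii)] Let $\lambda(\theta)=\theta^{-\gamma}$ with $\gamma\ge0$. Every market with compact support in $(0,\infty)$ has a rent-free optimal segmentation if and only if $\gamma\le\gamma^\star$. Here $\gamma^\star\approx0.752$ is the unique root in $(1/2,1)$ of
\[
(1+\gamma)\,\gamma^\gamma\,(1-\gamma)^{1-\gamma}=1 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Since $t+b-p\ge2(b-p)$, condition \eqref{eq:NRw} holds. If $\max\lambda<2\min\lambda$, it also holds for $\lambda-\varepsilon$ with $\varepsilon>0$ small. Welfare is the $(\lambda-\varepsilon)$-objective plus $\varepsilon$ times consumer surplus. One segmentation maximizes both terms, so every optimal one does. For sharpness, take $\Theta=\{p,b,t\}$ and $\lambda(p)=\lambda(b)>2\lambda(t)$, with $p$ near $0$ and $t$ near $b$.

(ii) We have $\Lambda(t)\ge\mathbb E[(t/X)^{-\gamma}]=t^{-\gamma}/(1+\gamma)$, with equality in the limit for $\Theta=[p,H]$ as $H\to\infty$. Since $\lambda(b)\ge\Lambda(t)$, condition \eqref{eq:NRw} is hardest to meet as $p\downarrow0$. So, with $x=t/b$, it holds for every $\Theta$ if and only if
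\[
(1+x)\,x^{-\gamma}\ge1+\gamma\qquad\text{for all }x>1 .
\]
The infimum of the left side is $2$ for $\gamma\le1/2$ and at most $1$ for $\gamma\ge1$. In between it is $\gamma^{-\gamma}(1-\gamma)^{\gamma-1}$, which decreases from $2$ to $1$ and crosses $1+\gamma$ once.
\end{proof}

Part (i) has a direct reading. In a finite market, draw any poverty line and give weight $2$ to buyers below it and $1$ to the others. Some optimal segmentation maximizes consumer surplus. Starting from it, every further dollar of surplus for the poor costs the rich at least two.

Theorem~\ref{thm:rents} also covers concave transformations of surplus, and these can call for rents. Take $w=\sqrt{\theta-p}$, $b=1$, $t=2$ and $\Theta=[p,H]$. As $p\downarrow0$ and $H\to\infty$, the left side of \eqref{NR} tends to $1$ and the right side to about $0.956$.

\paragraph{A closed-form optimum.}
Let $\Theta=[0,\bar\theta]$. Suppose that $R$ is twice continuously differentiable on $\Theta$, with $R''<0$ and $R(\bar\theta)=0$, and let $p^\star$ be its maximizer. For $p\in[0,p^\star]$, define $\beta(p)\in[p^\star,\bar\theta]$ by
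\[
R(\beta(p))=R^\star-R(p)+pR'(p).
\]
Let $\sigma^\circ$ have price density $-R''$ on $(0,p^\star)$, and let its segment $p$ be the equal-revenue distribution on $[p,\beta(p)]$.

\begin{proposition}\label{prop:closed}
Let the Pareto weights be continuously differentiable, and suppose that
\[
\chi(\theta)=\theta^2\int_\theta^{\beta(\theta)}\frac{|\lambda'(s)|}s\,ds
\]
is nondecreasing on $(0,p^\star]$. Then $\sigma^\circ$ is best among the segmentations that maximize consumer surplus. If \eqref{eq:NRw} also holds, $\sigma^\circ$ is optimal. In the uniform market, $\beta(p)=p+1/2$, and the condition on $\chi$ holds for every concave $\lambda$.
\end{proposition}

The proof is in Appendix~\ref{app:closed}.

\subsection{Discussion}

\subsubsection{Recovering the Surplus Triangle}

Each corner of BBM's triangle corresponds to a simple price distribution. Full extraction is $\pi=\mu$.

For the corner with profit $R^\star$ and no consumer surplus, let $\pi\le\mu$ consist of the highest values, down to a cutoff chosen so that $\Pi_\pi=R^\star$. Charge these buyers their values. For $q$ up to the cutoff, the others satisfy $\bar\ell(q)\le R^\star/q-|\pi|=E_\pi(q)$, so Lemma~\ref{lem:hide} hides them.

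For the consumer-optimal corner, let $\Phi$ be the least nondecreasing concave majorant of $R$. Define $\pi$ by $\Phi(q)=\int\min\{p,q\}\,d\pi$, so that $|\pi|=1$ and $\Pi_\pi=R^\star$. It suffices to check \eqref{I} for $s$ in the support of $\pi$. There $\Phi(s)=R(s)$, and hence $\bar\pi(s)\le\Phi(s)/s=\bar\mu(s)$. Therefore
\[
tN_\pi(s,t)=(t-s)\bar\pi(s)+\Phi(s)-\Phi(t)\le(t-s)\bar\mu(s)+R(s)-R(t)=t\,\mu([s,t)).
\]

\subsubsection{Price Regulation}

AGB show that any efficient segmentation can be implemented by a regulator who monitors only the price distribution. Theorem~\ref{thm:prices} identifies the available targets: they are the probability measures satisfying \eqref{I}. It also gives an exact linear test of whether all sales can be confined to a prescribed set of prices, which need not be an interval.

Section~\ref{sec:example} shows a limit of such monitoring. Segmentations with the same prices can have opposite incidence, and the seller is indifferent between them. Theorem~\ref{thm:sorting} identifies the one that every redistributive regulator would ask for.

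\section{Concluding Remarks}

Segmentation design separates into a choice of prices and an assignment of buyers to them. The first is limited only by profit and by interval inequalities. The second has one answer for all redistributive objectives. Redistribution conflicts with consumer surplus only beyond the threshold \eqref{NR}.

Two limitations should be noted. Outside Proposition~\ref{prop:closed}, we obtain the optimal price distribution as the solution of a concave program, not in closed form. And Theorem~\ref{thm:rents} is a statement about all markets on $\Theta$: when \eqref{NR} fails, a particular market may still need no rent.

\appendix
\section*{Appendices}

\section{Proofs of Lemmas~\ref{lem:sort}--\ref{lem:excl}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:sort}]
\emph{Step 1: the highest buyers under a cap.} Let $\nu$ be any finite measure, and let $C\ge0$ be nonincreasing with $C(t)\to0$ as $t\to\infty$. Put
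\[
U(q)=\inf_{t\ge q}\{\nu([q,t))+C(t)\},\qquad
L(q)=\bar\nu(q)-U(q)=\sup_{t\ge q}\{\bar\nu(t)-C(t)\}.
\]
Both functions are nonnegative, $U\le C$, and $L$ is nonincreasing. The function $U$ is nonincreasing as well. Indeed, let $q<q'$. A term of $U(q)$ with $t\ge q'$ is at least the corresponding term of $U(q')$. A term with $t<q'$ is at least $C(q')\ge U(q')$.

The sum $U+L=\bar\nu$ is left-continuous and vanishes at infinity, so the same holds for each summand. Thus $U$ is the survival function of a measure $S(\nu,C)\le\nu$, and $L$ is that of $\nu-S(\nu,C)$.

For two caps $C$ and $C'$, the monotonicity of $C$ gives
\[
\sup_{t\ge q}\Bigl\{\sup_{t'\ge t}\{\bar\nu(t')-C'(t')\}-C(t)\Bigr\}=\sup_{t'\ge q}\{\bar\nu(t')-C'(t')-C(t')\}.
\]
So removing buyers under $C'$ and then under $C$ leaves the same remainder as removing them under $C+C'$. That is,
\begin{equation}\label{eq:assoc}
S(\nu,C+C')=S(\nu,C')+S\bigl(\nu-S(\nu,C'),\,C\bigr).
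\end{equation}

\emph{Step 2: the buyers who pay more than $z$.} Now let $\nu$ be as in the lemma. For $z\ge0$, put $C_z(t)=\int_{(z,\infty)}\min\{1,p/t\}\,d\pi$ and $\nu_z=S(\nu,C_z)$. Since $\bar\nu_z\le C_z$, we have $|\nu_z|\le\pi((z,\infty))$. For $z<q\le t$, the hypothesis gives
\[
\nu([q,t))+C_z(t)\ge\int_{[q,\infty)}\bigl[(1-p/t)^++\min\{1,p/t\}\bigr]\,d\pi=\bar\pi(q).
\]
So $\bar\nu_z(q)\ge\bar\pi(q)$. Letting $q\downarrow z$ shows that $\nu_z$ has mass exactly $\pi((z,\infty))$ and is concentrated on $(z,\infty)$.

\emph{Step 3: the joint measure.} For $z<z'$, apply \eqref{eq:assoc} with $C'=C_{z'}$ and $C=C_z-C_{z'}$. It shows that $\nu_z-\nu_{z'}$ is a nonnegative measure with survival function at most $C_z-C_{z'}$. Its mass is $\pi((z,z'])$ by Step 2. Hence $(q,z)\mapsto\nu_z((q,\infty))$ is right-continuous, has nonnegative rectangle increments, and vanishes at infinity. It therefore defines a measure $\tau$ with $\tau(\,\cdot\times(z,\infty))=\nu_z$ for all $z\ge0$.

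This is \eqref{eq:formula}. The price marginal of $\tau$ is $\pi$, and its type marginal is $\nu_0\le\nu$. Since $\tau((0,z]\times(z,\infty))=0$ for every rational $z$, it is concentrated on $\{\theta\ge p\}$. Finally, the bound on $\nu_z-\nu_{z'}$ is \eqref{Up} for $B=(z,z']$. Both sides of \eqref{Up} are measures in $B$, so it holds for all Borel $B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hide}]
Let $\xi(dt,dp)=\mathbf 1_{\{t<p\}}\,p\,t^{-2}\,dt\,\pi(dp)$. Then $\xi([q,\infty)\times B)=\int_B(p/q-1)^+d\pi$. The function $E_\pi$ is continuous, decreases from $\infty$ to $0$, and is strictly decreasing where positive. So $(t,p)\mapsto E_\pi(t)$ sends $\xi$ to Lebesgue measure on $(0,\infty)$.

For $0<u<|\ell|$, let $Q(u)=\max\{q:\bar\ell(q)\ge u\}$. This map sends Lebesgue measure on $(0,|\ell|)$ to $\ell$. Let $\eta$ be the image of $\xi$, restricted to $\{0<E_\pi(t)<|\ell|\}$, under
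\[
(t,p)\mapsto\bigl(Q(E_\pi(t)),\,p\bigr).
\]
Its type marginal is $\ell$. If $E_\pi(t)>0$ and $q>t$, then $\bar\ell(q)\le E_\pi(q)<E_\pi(t)$. Hence $Q(E_\pi(t))\le t<p$. So $\eta$ is concentrated on $\{\theta<p\}$, and $\eta([q,\infty)\times B)\le\xi([q,\infty)\times B)$, which is \eqref{Down}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:excl}]
By \eqref{I}, $K\ge0$. Taking $s=t=q$ gives $0\le L^+\le E_\pi$. For $x\le s\le y\le t$,
\begin{equation}\label{eq:submod}
K(x,y)+K(s,t)-K(x,t)-K(s,y)=\int_{[x,s)}\Bigl(\frac py-\frac pt\Bigr)d\pi\ge0 .
\end{equation}
We claim that, for $x<y$,
\begin{equation}\label{eq:incr}
0\le L^+(x)-L^+(y)\le K(x,y).
\end{equation}

For the first inequality, take $s\le x\le t$. If $t\ge y$, the pair $(s,t)$ is admissible in $L^+(y)$. Otherwise $L^+(y)\le E_\pi(y)\le K(s,t)+E_\pi(t)$.

For the second, take $s\le y\le t$. If $s\le x$, the pair is admissible in $L^+(x)$. Otherwise \eqref{eq:submod} gives
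\[
L^+(x)\le K(x,t)+E_\pi(t)\le K(x,y)+K(s,t)+E_\pi(t).
\]

Since $K(x,y)\le\mu([x,y))$, \eqref{eq:incr} shows that $L^+$ is the survival function of a measure $\ell\le\mu$ with $\ell([x,y))\le K(x,y)$. It remains to find its mass. For $s\le q\le t$, direct calculation and \eqref{P} give
\begin{align*}
K(s,t)+E_\pi(t)&=\bar\mu(s)-\bar\pi(s)+\frac1t\Bigl(\Pi_\pi-R(t)-\int_{(0,s)}p\,d\pi\Bigr)\\
&\ge\bar\mu(s)-\bar\pi(s)-\pi((0,s))\ \ge\ \bar\mu(q)-|\pi| .
\end{align*}
Taking $s=q$ and $t\to\infty$ gives $L^+(q)\le\bar\mu(q)-\bar\pi(q)$. Both bounds on $L^+(q)$ tend to $1-|\pi|$ as $q\downarrow0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rents}}\label{app:rents}

\begin{lemma}\label{lem:compact}
Let $\mu_n$ and $\mu$ be markets on $\Theta$ with $\mu_n\to\mu$ weakly, and let $\sigma_n$ be an efficient segmentation of $\mu_n$. A subsequence of $(\sigma_n)$ converges weakly to an efficient segmentation $\sigma$ of $\mu$. If every $\sigma_n$ is rent-free, so is $\sigma$.
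\end{lemma}

\begin{proof}
The set $\Omega$ is compact, so a subsequence converges to some $\sigma$ on $\Omega$ with type marginal $\mu$. For continuous $g\ge0$, obedience gives
\[
q\int g(p)\mathbf 1_{\{\theta>q\}}\,d\sigma_n\le\int g(p)\,p\,d\sigma_n .
\]
The left integrand is lower semicontinuous, so the inequality passes to $\sigma$. Letting $q$ increase to any given level yields \eqref{Ob}. Taking $B=\{0\}$ shows that no mass has price zero.

If $\sigma_n$ is rent-free, its profit is $q_n\bar\mu_n(q_n)$ for some $q_n\in\Theta$. Along a subsequence $q_n\to q$, and the portmanteau theorem gives $\limsup q_n\bar\mu_n(q_n)\le R(q)\le R^\star$. So $\sigma$ is rent-free.
\end{proof}

\subsection{Part (i) for Finitely Supported Markets}\label{app:finite}

Assume \eqref{NR}. Let $\mu$ be supported on a finite set $F\subset\Theta\setminus\{0\}$, and let $v=w+\varepsilon(\theta-p)$ with $\varepsilon>0$. We show that every segmentation optimal for $v$ is rent-free.

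\paragraph{A linear program.}
For nonempty $S\subset F$, let $x_S$ be the measure on $S$ with $\bar x_S(q)=1/q$ for all $q\in S$. These are BBM's extremal markets, scaled to unit revenue.

Each segment of an efficient segmentation, with price $p$, is a nonnegative combination of measures $x_S$ with $\min S=p$. To see this, let $S$ be the support of the segment, and subtract the largest multiple of $x_S$ that leaves a nonnegative measure. Revenue falls by the same amount at every price in $S$, so $p$ remains optimal. In particular, $p$ remains in the support unless nothing is left. The support shrinks, and we repeat.

Thus \eqref{D} is the linear program
\[
\max_{y\ge0}\ \sum_Sy_S\int v(\theta,\min S)\,dx_S\qquad\text{subject to}\qquad\sum_Sy_Sx_S=\mu,
\]
and profit is $\sum_Sy_S$. Fix an optimal $y$, and call $S$ \emph{used} if $y_S>0$. By duality there is $\varphi\colon F\to\mathbb R$ such that, with $f_p=v(\cdot,p)-\varphi$,
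\begin{equation}\label{eq:dual}
\int f_{\min S}\,dx_S\le0\quad\text{for all }S,\quad\text{with equality if $S$ is used.}
\end{equation}

\paragraph{Records.}
Call $\theta\in F\cap[p,\infty)$ a \emph{$p$-record} if $f_p(\theta)>f_p(\theta')$ for all $\theta'\in F\cap[p,\theta)$. The type $p$ is itself a $p$-record. If $\min S=p$, then
\[
\int f_p\,dx_S=\int_p^\infty f_p\bigl(\max(S\cap[p,u])\bigr)\,\frac{du}{u^2}.
\]
The set of all $p$-records maximizes the integrand for every $u$. A set that omits a $p$-record $\theta$ has a strictly smaller integrand for $u$ just above $\theta$. Together with \eqref{eq:dual}, this gives the first of two facts. The second follows from \eqref{R}, which $v$ satisfies.
\begin{enumerate}
\item[(a)] A used set with minimum $p$ contains every $p$-record.
\item[(b)] If $\theta$ is a $p$-record and $p\le p'\le\theta$ with $p'\in F$, then $\theta$ is a $p'$-record.
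\end{enumerate}

Let $p$ and $t$ be the lowest and highest minima of used sets, and let $b$ be the largest $p$-record. If $t\le b$, then (a) and (b) show that every used set contains $b$. Hence $R(b)=\sum_Sy_S$, and there is no rent.

\paragraph{The case $b<t$ is impossible.}
Suppose $b<t$. Let $T$ be a used set with minimum $t$, and let $e=t\,x_T$, a probability measure. Equality in \eqref{eq:dual} gives $\int\varphi\,de=\int v(\theta,t)\,de$. Now apply \eqref{eq:dual} to $x_{\{b\}\cup T}=(1/b-1/t)\delta_b+e/t$. This yields
\[
\varphi(b)-v(b,b)\ge\frac b{t-b}\int[v(\theta,b)-v(\theta,t)]\,de .
\]
Since $b$ is the last $p$-record, $f_p(b)\ge f_p(\theta)$ for all $\theta\in T$. Integrating against $e$,
\[
v(b,p)-\varphi(b)\ge\int[v(\theta,p)-v(\theta,t)]\,de .
\]
Add the two inequalities. Both integrands are nonincreasing in $\theta$ by \eqref{R}. Also $e_t$ stochastically dominates $e$, which is the law of $\max(T\cap[t,t/X])$. So we may replace $e$ by $e_t$.

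Substituting $v=w+\varepsilon(\theta-p)$, we find that the left side of \eqref{NR} exceeds the right side by at least $\varepsilon t$. If $p<b$, this contradicts \eqref{NR}. If $p=b$, the left side is zero and the right side is nonnegative, which is again a contradiction.

\subsection{Part (i) for General Markets}

Let $\sigma$ be optimal for $w$ and $\mu$. For large $n$, choose a nondecreasing map $r$ from $\Theta\cap[1/n,\infty)$ into a finite subset of it, with $r(\theta)\le\theta\le(1+1/n)\,r(\theta)$. To do so, cut the line into left-closed geometric cells and send each type to the least point of $\Theta$ in its cell.

Define $\sigma_n$ by drawing $(\theta,p)$ from $\sigma$ and modifying it as follows.
\begin{itemize}
\item If $p\ge1/n$, replace it by $(r(\theta),r(p))$ with probability $n/(n+1)$, and by $(r(p),r(p))$ otherwise.
\item If $p<1/n$, replace it by $(\max\Theta,\max\Theta)$.
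\end{itemize}
Among buyers whose original price is $p\ge1/n$, the share with a new type of at least $q>r(p)$ is at most $\frac n{n+1}\cdot\frac pq\le\frac{r(p)}q$. So $\sigma_n$ is an efficient segmentation of its type marginal $\mu_n$, which has finite support. Moreover $\sigma_n\to\sigma$ weakly.

Let $\sigma_n'$ be optimal for $\mu_n$ and $w+(\theta-p)/n$. By Section~\ref{app:finite}, it is rent-free. By Lemma~\ref{lem:compact}, a subsequence converges to an efficient, rent-free segmentation $\sigma'$ of $\mu$. Since $\int w\,d\sigma_n'\ge\int w\,d\sigma_n-(\max\Theta)/n$, we get $\int w\,d\sigma'\ge\int w\,d\sigma$. So $\sigma'$ is optimal.

\subsection{Part (ii)}

Suppose that \eqref{NR} fails at $p<b<t$. Denote its two integrals by $A_p$ and $A_b$, both nonnegative, and its left side by $\Delta$. Thus $\Delta>A_p+\frac b{t-b}A_b$. Fix $0<\alpha\le1-b/t$. Up to a normalization that plays no role, take
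\[
\mu=\alpha\Bigl(\frac1p-\frac1b\Bigr)\delta_p+\frac\alpha b\,\delta_b+\frac1t\,e_t .
\]
Then $R(q)=1$ for all $q\in\Theta\cap[t,\infty)$, and $R\le1$ elsewhere. Let $\sigma_0$ charge $p$ to types $p$ and $b$, and charge $t$ to all others. This is an efficient segmentation. We show that it is strictly better than any efficient, rent-free segmentation $\sigma$.

For each $q\in\Theta\cap[t,\infty)$, condition \eqref{Ob} for $\sigma$ is an equality when $B=(0,\infty)$, and hence for every $B$. Taking $q=t$ shows that no price exceeds $t$. So the prices are $p$, $b$ and $t$. The equalities also show that a segment with revenue $\rho$ contains a mass $\rho/t$ of buyers with $\theta\ge t$, distributed as $e_t$.

Let $y_p$ and $y_b$ be these masses in segments $p$ and $b$, and let $m$ be the mass of type $b$ paying $b$. In segment $b$, revenue is $b(m+y_b)=ty_b$, so $y_b=mb/(t-b)$. In segment $p$, revenue is $\rho=ty_p>0$. Counting its buyers, and using obedience against price $b$, gives
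\[
\frac\rho p=\frac\alpha p-m+y_p,\qquad\frac\alpha b-m+y_p\le\frac\rho b .
\]
Thus $(\rho-\alpha)/p=y_p-m\le(\rho-\alpha)/b$. Since $p<b$, this forces $\rho\le\alpha$, and so $0<y_p\le m$. Therefore
\[
\int w\,d\sigma-\int w\,d\sigma_0=y_pA_p+y_bA_b-m\Delta\le m\Bigl(A_p+\frac b{t-b}A_b-\Delta\Bigr)<0 .
\]

Finally, suppose that $(1-\varepsilon)\mu+\varepsilon\mu'$ had a rent-free optimal segmentation along a sequence $\varepsilon\downarrow0$. Its welfare would be at least $(1-\varepsilon)\int w\,d\sigma_0$, because the buyers in $\mu'$ can be charged their values. Lemma~\ref{lem:compact} would then give an efficient, rent-free segmentation of $\mu$ at least as good as $\sigma_0$, a contradiction. \qed

\section{Proof of Proposition~\ref{prop:closed}}\label{app:closed}

Let $M(p)=R(p)-pR'(p)=\int_0^p-sR''(s)\,ds$. It increases from $0$ to $R^\star$ on $[0,p^\star]$. So $\beta$ is an increasing bijection onto $[p^\star,\bar\theta]$, continuously differentiable on $(0,p^\star)$.

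We first check that $\sigma^\circ$ has type marginal $\mu$. Its total revenue at a price $q\le p^\star$ is $M(q)+qR'(q)=R(q)$. At $q>p^\star$ it is $R^\star-M(\beta^{-1}(q))=R(q)$. Thus $\sigma^\circ$ is an efficient segmentation of $\mu$, and its profit is $M(p^\star)=R^\star$.

Extend $\chi$ continuously above $p^\star$ by $\chi'(\theta)=\beta^{-1}(\theta)\lambda'(\theta)$, and put $g_p=\chi-p\lambda$ for $0<p\le p^\star$. On $[p,p^\star]$, $g_p$ is nondecreasing because $\chi$ and $-\lambda$ are. Above $p^\star$ we have $g_p'(\theta)=(\beta^{-1}(\theta)-p)\lambda'(\theta)$. So $g_p$ is nondecreasing up to $\beta(p)$ and nonincreasing afterwards.

Let $G$ be the type distribution in a segment with price $p$ of an efficient segmentation. Since $\bar G(q)\le p/q$,
\[
\int g_p\,dG=g_p(p)+\int_p^{\bar\theta}g_p'(q)\,\bar G(q)\,dq\le p\,J(p),\quad\text{where }
J(p)=\frac{g_p(p)}p+\int_p^{\beta(p)}\frac{g_p'(q)}q\,dq .
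\]
Equality holds for the segments of $\sigma^\circ$. Differentiating, and using $g_p'(\beta(p))=0$,
\[
J'(p)=-\frac{\chi(p)}{p^2}+\int_p^{\beta(p)}\frac{|\lambda'(q)|}q\,dq=0 .
\]
So $J$ equals a constant $J_0$ on $(0,p^\star]$.

An efficient, rent-free segmentation $\sigma$ has prices at most $p^\star$ and profit $R^\star$. Hence
\[
\int\lambda(\theta)(\theta-p)\,d\sigma=\int(\theta\lambda-\chi)\,d\mu+\int g_p(\theta)\,d\sigma\le\int(\theta\lambda-\chi)\,d\mu+J_0R^\star,
\]
with equality for $\sigma^\circ$. This proves the first claim. The second follows from Theorem~\ref{thm:rents}(i).

In the uniform market $M(p)=p^2$, so $\beta(p)=p+1/2$. If $\lambda$ is concave, $|\lambda'|$ is nondecreasing. With $x=\beta(\theta)/\theta>1$,
\[
\chi'(\theta)\ge\theta\,|\lambda'(\theta)|\,\bigl(2\ln x+1/x-1\bigr)\ge0,
\]
because $\ln x\ge1-1/x$. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

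Augias, V., A. Ghersengorin, and D. M. A. Barreto (2024): ``Redistribution Through Market Segmentation,'' arXiv:2406.14174.

Banerjee, S., K. Munagala, Y. Shen, and K. Wang (2024): ``Fair Price Discrimination,'' \emph{Proceedings of SODA}; arXiv:2305.07006.

Beiglb\"ock, M. and N. Juillet (2016): ``On a Problem of Optimal Transport under Marginal Martingale Constraints,'' \emph{Annals of Probability}, 44, 42--106.

Bergemann, D., B. Brooks, and S. Morris (2015): ``The Limits of Price Discrimination,'' \emph{American Economic Review}, 105, 921--957.

Doval, L., R. Eilat, T. Liu, and Y. Zhou (2024): ``Revealed Information,'' arXiv:2411.13293.

Doval, L. and A. Smolin (2024): ``Persuasion and Welfare,'' \emph{Journal of Political Economy}, 132, 2451--2487.

Dworczak, P., S. D. Kominers, and M. Akbarpour (2021): ``Redistribution Through Markets,'' \emph{Econometrica}, 89, 1665--1698.

Glover, F. (1967): ``Maximum Matching in a Convex Bipartite Graph,'' \emph{Naval Research Logistics Quarterly}, 14, 313--316.

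Hall, P. (1935): ``On Representatives of Subsets,'' \emph{Journal of the London Mathematical Society}, 10, 26--30.

Mendelsohn, N. S. and A. L. Dulmage (1958): ``Some Generalizations of the Problem of Distinct Representatives,'' \emph{Canadian Journal of Mathematics}, 10, 230--241.

Munagala, K., Y. Shen, and R. Xu (2024): ``The Limits of Interval-Regulated Price Discrimination,'' arXiv:2406.06023.

Nutz, M. and R. Wang (2022): ``The Directional Optimal Transport,'' \emph{Annals of Applied Probability}, 32, 1400--1420.

Tchen, A. H. (1980): ``Inequalities for Distributions with Given Marginals,'' \emph{Annals of Probability}, 8, 814--827.

Thereze, J. and U. Vaidya (2026): ``Price Discrimination and Revealed Consumer Welfare,'' arXiv:2610.10172.

Yang, K. H. and A. K. Zentefis (2024): ``Monotone Function Intervals: Theory and Applications,'' \emph{American Economic Review}, 114, 2239--2270.

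\endgroup
\end{document}
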